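\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round,authoryear]{natbib}

\def\R{\mathbb R}
\def\hat{\widehat}
\def\bA{\mathbf A}\def\bB{\mathbf B}\def\bE{\mathbf E}\def\bG{\mathbf G}
\def\bH{\mathbf H}\def\bI{\mathbf I}\def\bM{\mathbf M}\def\bR{\mathbf R}
\def\bU{\mathbf U}\def\bX{\mathbf X}\def\bY{\mathbf Y}\def\bZ{\mathbf Z}
\def\bSigma{\mathbf\Sigma}\def\bOmega{\mathbf\Omega}\def\bTheta{\mathbf\Theta}
\def\bDelta{\mathbf\Delta}\def\bPi{\mathbf\Pi}\def\bxi{\boldsymbol\xi}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of the risk bounds for outlier estimation\\
in a multivariate Gaussian model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a few observations of a Gaussian sample are corrupted, the corruption can be
estimated by a convex program whose tuning parameter does not depend on the unknown
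covariance matrix. The main theorem of Balmand and Dalalyan (2015) bounds the error of
this estimator in three matrix norms. We give a short and elementary proof of that
theorem, with the same assumptions, tuning parameter and confidence level. The proof
shows that the largest Euclidean norm of a row of the error satisfies a linear
inequality, from which the three bounds follow. It also yields a guarantee for each
individual row and lowers the constant from $4224$ to $90$.
\end{abstract}

\section{Introduction}

A common way to protect an estimator against outliers is to give every observation its
own shift parameter and to penalize the shifts, so that most of them vanish. \citet{BD}
applied this idea to the multivariate Gaussian model. They regress each variable on the
others with a square-root loss and tie the regressions together by a group penalty on the
shifts. Their main result, Theorem~1 of that paper, is a nonasymptotic bound on the error
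of the estimated shifts in the entry-wise $\ell_1$, mixed $\ell_2/\ell_1$ and Frobenius
norms.

The difficulty is that the loss is a sum over columns while the penalty is a sum over
rows. The original proof, the only one we know of, consists of ten lemmas and a
proposition. It extracts a quadratic inequality for each column from the
Karush--Kuhn--Tucker conditions, adds these inequalities, and bounds the resulting
quadratic form from below on a cone.

We work instead with the largest row of the error. The error is the sum of three
matrices, and the rows of each can be bounded directly. The whole proof consists of one
deterministic proposition and one probabilistic lemma. Apart from elementary facts about
Gaussian vectors, the only result we quote is the standard bound on the extreme singular
values of a Gaussian matrix, which the original proof also uses.

\subsection{Mathematical framework}

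The setting is that of \citet[Theorem~1]{BD}. In particular, the population mean is zero,
as it is there. We observe the $n\times p$ matrix $\bX=\bY+\bE^*$. The indices
$1,\ldots,n$ are split into a fixed set $I$ of inliers and a set $O$ of outliers, and the
following conditions hold.
\begin{description}
\item[(C1)] The rows of $\bY$ form an i.i.d.\ sample from $\mathcal N_p(0,\bSigma^*)$,
where $\bSigma^*$ is invertible with inverse $\bOmega^*=(\omega^*_{jk})$.
\item[(C2)] The matrix $\bE^*$ is nonrandom and its rows indexed by $I$ vanish. Every row
of $\bE^*(\bSigma^*)^{-1/2}$ has Euclidean norm at most $M_\bE\sqrt p$.
\end{description}

\subsection{Notation}

We write $[k]=\{1,\ldots,k\}$. The $i$-th row and the $j$-th column of a matrix $\bM$ are
$\bM_{i,\bullet}$ and $\bM_{\bullet,j}$, and $\bM_{K,\bullet}$ is the submatrix formed by
the rows indexed by $K$. We use the norms
\[
\|\bM\|_{1,1}=\sum_{i,j}|\bM_{i,j}|,\qquad
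\|\bM\|_{2,1}=\sum_i\|\bM_{i,\bullet}\|_2,\qquad
\|\bM\|_{2,\infty}=\max_i\|\bM_{i,\bullet}\|_2
\]
and the Frobenius norm $\|\bM\|_{2,2}$. For a matrix with $p$ columns,
\begin{equation}\label{eq:norms}
\|\bM\|_{2,2}^2\le\|\bM\|_{2,1}\|\bM\|_{2,\infty}
\qquad\text{and}\qquad
\|\bM\|_{1,1}\le\sqrt p\,\|\bM\|_{2,1}.
\end{equation}
Given $\delta\in(0,1)$, we abbreviate
\[
s=|O|,\qquad m=n-s,\qquad L=\log(2np/\delta),\qquad
\phi_j=(\omega^*_{jj})^{-1/2},\qquad \phi=\max_{j\in[p]}\phi_j .
\]

\subsection{Robust estimator by convex programming}

Let $\bB^*$ be obtained by dividing each column of $\bOmega^*$ by its diagonal entry. Put
$\bX^{(n)}=\bX/\sqrt n$, $\bTheta^*=\bE^*\bB^*/\sqrt n$ and $\bxi=\bY\bB^*/\sqrt n$. Then
\begin{equation}\label{eq:model}
\bX^{(n)}\bB^*=\bTheta^*+\bxi,\qquad \bTheta^*_{I,\bullet}=0 .
\end{equation}
The estimator $(\hat\bB,\hat\bTheta)$ is any minimizer of
\begin{equation}\label{eq:cost}
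F(\bB,\bTheta)=\sum_{j=1}^p\big\|(\bX^{(n)}\bB-\bTheta)_{\bullet,j}\big\|_2
+\lambda\|\bTheta\|_{2,1}
\end{equation}
over all $\bTheta\in\R^{n\times p}$ and all $\bB\in\R^{p\times p}$ with unit diagonal. We
call the two terms of $F$ the loss and the penalty.

Let $\bPi^j$ be the orthogonal projector onto the span of the columns of $\bX$ other than
the $j$-th, and let $\bZ^j=\bI_n-\bPi^j$. For fixed $\bTheta$, minimizing $F$ over $\bB$
amounts to solving $p$ least squares problems. Every optimal $\bB$ therefore satisfies
\begin{equation}\label{eq:ls}
(\bX^{(n)}\bB-\bTheta)_{\bullet,j}=\bZ^j(\bX^{(n)}_{\bullet,j}-\bTheta_{\bullet,j}),
\qquad j\in[p].
\end{equation}
For $\lambda>0$ the function $\bTheta\mapsto\min_\bB F(\bB,\bTheta)$ is continuous and
coercive, so a minimizer of $F$ exists.

Section~\ref{sec:result} states the theorem, Section~\ref{sec:disc} relates the argument
to earlier work, and Section~\ref{sec:proofs} contains the proof.

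\section{Moderate dimensional case: theoretical result}\label{sec:result}

\begin{theorem}\label{thm:1}
Assume (C1) and (C2). Let $\delta\in(0,1)$ and $\lambda=6(pL/n)^{1/2}$, and suppose that
\begin{equation}\label{eq:hyp}
m\ge 8p+16\log(4/\delta)
\qquad\text{and}\qquad
40\,sp\big(13L+2(1+M_\bE)^2\big)\le m .
\end{equation}
Then, with probability at least $1-3\delta$, every minimizer of \eqref{eq:cost} satisfies
\begin{align}
\|\hat\bTheta-\bTheta^*\|_{1,1}&\le 180\,\phi\, s\,p\,(L/n)^{1/2},\label{eq:11}\\
\|\hat\bTheta-\bTheta^*\|_{2,1}&\le 180\,\phi\, s\,(pL/n)^{1/2},\label{eq:21}\\
\|\hat\bTheta-\bTheta^*\|_{2,2}&\le 90\,\phi\,(spL/n)^{1/2},\label{eq:22}\\
\|\hat\bTheta-\bTheta^*\|_{2,\infty}&\le 45\,\phi\,(pL/n)^{1/2}.\label{eq:2inf}
\end{align}
\end{theorem}

The hypotheses, the value of $\lambda$ and the probability are exactly those of
\citet[Theorem~1]{BD}. Their conclusion is \eqref{eq:11}--\eqref{eq:22} with constants
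$3C_0$, $3C_0$ and $C_0$, for some $C_0<4224$. It thus holds with $C_0=90$. The case
$s=0$ is included, and the conclusion is then $\hat\bTheta=0$.

Inequality \eqref{eq:2inf} is not part of the original statement. Call its right-hand
side $\eta$. It shows that the set $\{i:\|\hat\bTheta_{i,\bullet}\|_2>\eta\}$ contains no
inlier, and contains every outlier with $\|\bTheta^*_{i,\bullet}\|_2>2\eta$. The further
results of \citet{BD}, on the precision matrix and on large $p$, are not treated here.

\section{Discussion}\label{sec:disc}

\paragraph{Our proof versus the original one}
Besides the reduction \eqref{eq:ls}, we keep three ideas from \citet{BD}, all reproved
below. The first is the cone inequality of our Step~1, which is standard for the lasso
\citep{BRT} and the square-root lasso \citep{BCW}. The second is to condition on $\bZ^j$
when bounding the projected noise. The third is to bound the leverages through the
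smallest singular value of the inlier block.

We remove the central part of the original argument, namely its Lemmas~2--6 and
Proposition~1. No subgradient matrix is introduced, vanishing residuals need no separate
treatment, no quadratic inequality is solved, and no restricted eigenvalue bound is
proved. A perturbation of one row and the triangle inequality replace all of this. The
$\chi^2$ deviation bounds are not needed either, because the singular value bound and the
Gaussian tail bound already give what is required.

\paragraph{Sup-norm bounds for the lasso}
Our plan is inspired by \citet{Lou}. He obtained sup-norm bounds for the lasso from the
cone inequality, the first-order bound on the residuals, and the entry-wise closeness of
the Gram matrix to the identity. See \citet{LPGT} for the group lasso. Our Step~2 is such
a first-order bound, derived by hand, and the projectors $\bZ^j$ play the role of the Gram
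matrix. Lounici first proves an $\ell_1$ bound through a restricted eigenvalue inequality.
We bound the sup-norm directly on the cone, in the spirit of the cone invertibility
factors of \citet{YZ} and the sensitivities of \citet{GT}. Our contribution is the
observation that this route works for \eqref{eq:cost} under the unchanged conditions
\eqref{eq:hyp}, although every column has its own projector and its own residual norm.

\paragraph{Other related work}
\citet{BLS} proved sup-norm bounds for the group square-root lasso under an
irrepresentable condition. \citet{MBGS} extended Lounici's method to losses given by the
Frobenius or nuclear norm of the residual matrix. For the Frobenius loss, they control the
residual by assuming that the penalty at the true parameter is at most a multiple of the
noise level. We make no such assumption. A loss equal to the sum of the column norms
appears in the calibrated multivariate regression of \citet{LWZ}. Finally, \citet{Bey}
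analyzed a single-response version of \eqref{eq:cost} asymptotically, by means of a
compatibility constant. None of these results is used below.

\section{Technical results and proofs}\label{sec:proofs}

The first part of this section proves a deterministic bound and deduces
Theorem~\ref{thm:1} from it. The second part shows that the conditions of this bound hold
with high probability.

\subsection{Risk bounds for outlier estimation}

Fix a minimizer $(\hat\bB,\hat\bTheta)$. Let $\bDelta=\hat\bTheta-\bTheta^*$ be its error
and $\bR=\bX^{(n)}\hat\bB-\hat\bTheta$ its residual. Define two $n\times p$ matrices
$\bA$ and $\bH$ by
\[
\bA_{\bullet,j}=\bZ^j(\bX^{(n)}_{\bullet,j}-\bTheta^*_{\bullet,j}),\qquad
\bH_{\bullet,j}=\bPi^j\bDelta_{\bullet,j}.
\]
By \eqref{eq:ls}, $\bA$ is the least squares residual at $\bTheta^*$, and
\begin{equation}\label{eq:dec}
\bR_{\bullet,j}=\bA_{\bullet,j}-\bZ^j\bDelta_{\bullet,j}\quad\text{for all }j,
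\qquad\text{that is,}\qquad \bDelta=\bA-\bR+\bH .
\end{equation}
The proof has three steps. Step~1 bounds the other norms of $\bDelta$ in terms of
$d=\|\bDelta\|_{2,\infty}$. Step~2 bounds the rows of $\bR$. Step~3 takes row norms in
\eqref{eq:dec} and solves for $d$.

\begin{prop}\label{prop:1}
Let $\lambda,\tau,\alpha>0$ satisfy $s(\lambda^2+\alpha)\le1/10$. Suppose that, for every
$j\in[p]$,
\begin{itemize}
\item[\rm(a)] $0<\|\bA_{\bullet,j}\|_2\le\tau$,
\item[\rm(b)] $\|\bA_{\bullet,j}\|_\infty\le
\frac{\lambda}{2\sqrt p}\,\|\bA_{\bullet,j}\|_2$,
\item[\rm(c)] $\|\bPi^jw\|_\infty\le\alpha\|w\|_1$ for all $w\in\R^n$.
\end{itemize}
Then $\|\bDelta\|_{2,1}\le4sd$, $\|\bDelta\|_{2,2}\le2\sqrt s\,d$ and $d\le5\lambda\tau$.
\end{prop}

\begin{proof}
Let $\bU$ be the matrix with columns
$\bU_{\bullet,j}=\bA_{\bullet,j}/\|\bA_{\bullet,j}\|_2$. By (a) and (b),
\begin{equation}\label{eq:A}
\|\bU\|_{2,\infty}\le\lambda/2
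\qquad\text{and}\qquad
\|\bA\|_{2,\infty}\le\lambda\tau/2 .
\end{equation}

\medskip\noindent\textbf{Step 1: comparison with the truth.}
The unit vector $\bU_{\bullet,j}$ lies in the range of $\bZ^j$, so \eqref{eq:dec} gives
\[
\|\bR_{\bullet,j}\|_2\ge\bU_{\bullet,j}^\top\bR_{\bullet,j}
=\|\bA_{\bullet,j}\|_2-\bU_{\bullet,j}^\top\bDelta_{\bullet,j}.
\]
Summing over $j$ and applying the Cauchy--Schwarz inequality in each row, we get
\[
\sum_j\|\bR_{\bullet,j}\|_2-\sum_j\|\bA_{\bullet,j}\|_2
\ge-\frac\lambda2\|\bDelta\|_{2,1}.
\]
Since $\bTheta^*_{I,\bullet}=0$, we also have
\[
\|\hat\bTheta\|_{2,1}-\|\bTheta^*\|_{2,1}
\ge\|\bDelta_{I,\bullet}\|_{2,1}-\|\bDelta_{O,\bullet}\|_{2,1}
\ge\|\bDelta\|_{2,1}-2sd .
\]
Hence
$0\ge F(\hat\bB,\hat\bTheta)-\min_\bB F(\bB,\bTheta^*)
\ge\frac\lambda2\|\bDelta\|_{2,1}-2\lambda sd$.
Together with \eqref{eq:norms}, this yields
\begin{equation}\label{eq:cone}
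\|\bDelta\|_{2,1}\le4sd
\qquad\text{and}\qquad
\|\bDelta\|_{2,2}\le2\sqrt s\,d .
\end{equation}

\medskip\noindent\textbf{Step 2: perturbation of one row.}
By \eqref{eq:dec}, (a) and \eqref{eq:cone}, every column of $\bR$ has Euclidean norm at
most $\rho=\tau+2\sqrt s\,d$. Fix $i\in[n]$ and $t\in(0,1)$. Keep $\hat\bB$, and add
$t\bR_{i,\bullet}$ to the $i$-th row of $\hat\bTheta$. The penalty grows by at most
$\lambda t\|\bR_{i,\bullet}\|_2$. The $i$-th row of the residual is multiplied by $1-t$,
so the squared norm of its $j$-th column drops by $t(2-t)\bR_{i,j}^2$. As
$x-y\ge(x^2-y^2)/(2\rho)$ for $0\le y\le x\le\rho$, the loss drops by at least
$t(2-t)\|\bR_{i,\bullet}\|_2^2/(2\rho)$. But $F$ cannot decrease, so
$(1-t/2)\|\bR_{i,\bullet}\|_2\le\lambda\rho$. Letting $t\to0$, we obtain
\begin{equation}\label{eq:R}
\|\bR\|_{2,\infty}\le\lambda(\tau+2\sqrt s\,d).
\end{equation}

\medskip\noindent\textbf{Step 3: a linear inequality for $d$.}
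By (c), $|\bH_{i,j}|\le\alpha\sum_k|\bDelta_{k,j}|$ for all $i$ and $j$. The triangle
inequality in $\R^p$ and \eqref{eq:cone} then give
\begin{equation}\label{eq:H}
\|\bH\|_{2,\infty}\le\alpha\sum_k\|\bDelta_{k,\bullet}\|_2\le4\alpha sd .
\end{equation}
Inserting \eqref{eq:A}, \eqref{eq:R} and \eqref{eq:H} into $\bDelta=\bA-\bR+\bH$, we find
\[
d\le\tfrac32\lambda\tau+(2\lambda\sqrt s+4\alpha s)\,d .
\]
Since $2x\le\frac14+4x^2$ for every real $x$, the factor in parentheses is at most
$\frac14+4s(\lambda^2+\alpha)\le\frac{13}{20}$. Therefore
$d\le\frac{30}7\lambda\tau\le5\lambda\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Take
\begin{equation}\label{eq:choice}
\tau=\frac{3\phi}2\qquad\text{and}\qquad\alpha=\frac{8p(2L+M_\bE^2)}m .
\end{equation}
As $\lambda^2\le36pL/m$, the second condition in \eqref{eq:hyp} gives
\[
s(\lambda^2+\alpha)\le\frac{4sp(13L+2M_\bE^2)}m\le\frac1{10}.
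\]
By Lemma~\ref{lem:1} below, conditions (a)--(c) hold with probability at least
$1-3\delta$. They do not depend on the choice of the minimizer. Since
$5\lambda\tau=45\phi(pL/n)^{1/2}$, Proposition~\ref{prop:1} gives \eqref{eq:21},
\eqref{eq:22} and \eqref{eq:2inf}. Finally, \eqref{eq:11} follows from \eqref{eq:21} and
\eqref{eq:norms}.
\end{proof}

\subsection{Probabilistic bounds}

We use the following fact \citep[Corollary~5.35]{Ver}. Let $N\ge p$ and $t\ge0$. With
probability at least $1-2e^{-t^2/2}$, all the singular values of an $N\times p$ matrix
with independent $\mathcal N(0,1)$ entries lie within $\sqrt p+t$ of $\sqrt N$.

\begin{lemma}\label{lem:1}
Under the assumptions of Theorem~\ref{thm:1}, with probability at least $1-3\delta$,
conditions {\rm(a)--(c)} hold for all $j\in[p]$ with $\tau$ and $\alpha$ given by
\eqref{eq:choice}.
\end{lemma}

\begin{proof}
The matrix $\bG=\bY(\bSigma^*)^{-1/2}$ has independent $\mathcal N(0,1)$ entries. For
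$b\in\R^p$, write $\|b\|_{\bSigma}=\|(\bSigma^*)^{1/2}b\|_2$. Take
$t=\sqrt{2\log(4/\delta)}$, so that $(\sqrt p+t)^2\le2p+2t^2\le m/4$ by \eqref{eq:hyp}.
Apply the fact above to $\bG$ and to $\bG_{I,\bullet}$. With probability at least
$1-\delta$,
\begin{equation}\label{eq:sv}
\tfrac12\sqrt m\,\|b\|_{\bSigma}\le\|\bY_{I,\bullet}b\|_2\le\|\bY b\|_2
\le\tfrac32\sqrt n\,\|b\|_{\bSigma}\qquad\text{for all }b\in\R^p .
\end{equation}

Next, $\bA_{\bullet,j}=\bZ^j\bxi_{\bullet,j}$ by \eqref{eq:model}. With $e_j$ the $j$-th
basis vector, we have $\bSigma^*\bB^*_{\bullet,j}=\phi_j^2e_j$ and
$\|\bB^*_{\bullet,j}\|_{\bSigma}=\phi_j$. Thus
$\bxi_{\bullet,j}\sim\mathcal N_n(0,\phi_j^2\bI_n/n)$ is uncorrelated with the columns of
$\bY$ other than the $j$-th, and hence independent of them. These columns determine
$\bZ^j$, because $\bE^*$ is nonrandom. Given $\bZ^j$, each $\bA_{i,j}$ is therefore a
centered Gaussian variable of variance at most $\phi_j^2/n$. A standard Gaussian variable
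exceeds $\sqrt{2L}$ in absolute value with probability at most $2e^{-L}=\delta/(np)$. By
the union bound, with probability at least $1-2\delta$,
\begin{equation}\label{eq:max}
|\bA_{i,j}|\le\phi_j\sqrt{2L/n}\quad\text{and}\quad|\bG_{i,j}|\le\sqrt{2L}
\qquad\text{for all }i\in[n],\ j\in[p].
\end{equation}
We now show that \eqref{eq:sv} and \eqref{eq:max} imply (a)--(c).

\medskip\noindent\textbf{Conditions (a) and (b).}
By \eqref{eq:sv},
$\|\bA_{\bullet,j}\|_2\le\|\bY\bB^*_{\bullet,j}\|_2/\sqrt n\le3\phi_j/2\le\tau$.
For a lower bound, use \eqref{eq:ls} to write
$\bA_{\bullet,j}=\bX^{(n)}b-\bTheta^*_{\bullet,j}$ with $b_j=1$. The Cauchy--Schwarz
inequality gives $1=e_j^\top b\le(\omega^*_{jj})^{1/2}\|b\|_{\bSigma}$, that is,
$\|b\|_{\bSigma}\ge\phi_j$. Keeping only the rows in $I$, we obtain
\[
\|\bA_{\bullet,j}\|_2\ge\|\bY_{I,\bullet}b\|_2/\sqrt n\ge\tfrac12\phi_j\sqrt{m/n}>0 .
\]
This proves (a). The second condition in \eqref{eq:hyp} implies $8s\le m$, and hence
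$8n\le9m$. So (b) follows from \eqref{eq:max}:
\[
\frac{\|\bA_{\bullet,j}\|_\infty}{\|\bA_{\bullet,j}\|_2}
\le\Big(\frac{8L}m\Big)^{1/2}\le3\Big(\frac Ln\Big)^{1/2}=\frac\lambda{2\sqrt p}.
\]

\medskip\noindent\textbf{Condition (c).}
Let $v=\bPi^jw$, and write $v=\bX b$ with $b\in\R^p$. By \eqref{eq:max} and (C2), every
row of $\bX(\bSigma^*)^{-1/2}$ has norm at most $\sqrt p\,(\sqrt{2L}+M_\bE)$. The
Cauchy--Schwarz inequality and \eqref{eq:sv} give, respectively,
\[
\|v\|_\infty^2\le2p(2L+M_\bE^2)\,\|b\|_{\bSigma}^2
\qquad\text{and}\qquad
\|v\|_2^2\ge\|\bY_{I,\bullet}b\|_2^2\ge\frac m4\,\|b\|_{\bSigma}^2 .
\]
As $v$ is an orthogonal projection of $w$, we conclude that
\[
\|v\|_\infty^2\le\alpha\|v\|_2^2=\alpha\,v^\top w\le\alpha\|v\|_\infty\|w\|_1 ,
\]
which gives (c).
\end{proof}

\end{document}
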